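\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\CG}{\mathcal G}
\newcommand{\CT}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\FC}{\mathfrak C}
\newcommand{\iper}{i_{per}}

\begin{document}

\title[Thurston's compactification and random geodesics]{Thurston's
compactification and random geodesics on finite area surfaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trin extended Bonahon's construction of Thurston's compactification to surfaces
with cusps by building random geodesics whose self-intersections are controlled
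uniformly over Teichm\"uller space. We give a short proof of this control
theorem, which requires no count of the crossings between cusp excursions. We
also obtain the compactification independently of it, from three elementary
facts about the Liouville measure of a box of geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of finite type, without boundary and
with Euler characteristic $\chi<0$. Let $\CT(S)$ be its Teichm\"uller space of
complete finite area hyperbolic structures, and $\FC(S)$ the set of free homotopy
classes of closed curves which are neither trivial nor peripheral. Sending a
structure $X$ to the ray spanned by its length function $\ell_X$ embeds $\CT(S)$
in the projective space $\BP_+(\BR_+^{\FC(S)})$. By an \emph{accumulation point}
of $\CT(S)$ we mean the limit there of a sequence leaving every compact subset of
$\CT(S)$. Thurston \cite{Thu} described these points in terms of the space
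$\ML(S)$ of compactly supported measured laminations.

\begin{theo*}[Thurston's compactification]
Every sequence in $\CT(S)$ has a subsequence converging in
$\BP_+(\BR_+^{\FC(S)})$. The accumulation points of $\CT(S)$ are exactly the
rays spanned by the functions $i(\lambda,\cdot)$ with
$\lambda\in\ML(S)\setminus\{0\}$.
\end{theo*}

The original argument can be found in \cite{FLP}, and approaches through real
trees in \cite{MS,Bes,Pau}. For closed surfaces, Bonahon \cite{Bon} represents
$X$ by its Liouville current $L_X$, which satisfies $i(L_X,\cdot)=\ell_X$ and
$i(L_X,L_X)=\pi^2|\chi|$. Since the intersection form is continuous, a rescaled
limit of Liouville currents along a divergent sequence has zero
self-intersection, and so is a measured lamination.

Cusps destroy this continuity. Trin \cite{Tri} restores it by opening the cusps
into boundary components. The Liouville current is then lost, and she replaces
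it by \emph{random geodesics}, that is, by closed geodesics which equidistribute
in $T^1X$. An arbitrary such sequence may cross itself far too often in the
cusps, and her main result says that this can be avoided. Throughout we write
\[
\kappa=\frac{1}{\pi^2|\chi|},\qquad \hat\gamma=\frac{\gamma}{\ell_X(\gamma)}.
\]

\begin{theo}[Trin]\label{main}
Every $X\in\CT(S)$ carries a sequence of random geodesics
$(\gamma^{(X)}_n)_{n\geq1}$ such that
$i(\hat\gamma^{(X)}_n,\hat\gamma^{(X)}_n)\to\kappa$.
\end{theo}

The complete statement \cite[Theorem 3.5]{Tri} includes three estimates which are
uniform in $X$, and we prove all of them in Theorem~\ref{control}. As in
\cite{Tri}, we shorten the deep cusp excursions of a random geodesic $\gamma$ and
pull the result tight to a geodesic $\gamma^*$. Trin then sorts the pairs of
excursions by depth, bounds the number of pairs and of crossings in each pair,
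and balances these bounds against each other. Torkaman's related theorem on the
union of all closed geodesics of length at most $T$ \cite{Tor} also rests on
counting crossings in the cusps.

Our observation is that no such count is needed. Up to homotopy, $\gamma^*$ is
obtained from $\gamma$ by \emph{erasing loops}, so that
$i(\gamma^*,\cdot)\leq i(\gamma,\cdot)$. Moreover $\gamma^*$ lies in a compact set
which is known before $\gamma$ is chosen, and on this set $\gamma$ measures the
lengths of all closed geodesics at once, including that of $\gamma^*$. Hence
\[
i(\gamma^*,\gamma^*)\;\leq\; i(\gamma,\gamma^*)\;\approx\;
\kappa\,\ell_X(\gamma)\,\ell_X(\gamma^*)\;\approx\;\kappa\,\ell_X(\gamma^*)^2 .
\]
Section~\ref{random} makes this line precise. The construction has a single
parameter, and the bound it gives on the peripheral self-intersection number is
quadratic in $n$, where that of \cite{Tri} is exponential. The cut itself is
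Trin's. Unwinding a geodesic in a cusp appears in \cite{EP}, and it is well known
that smoothing a crossing does not increase intersection numbers, see \cite{MGT}.

In Section~\ref{compactification} we prove Thurston's theorem without using
Section~\ref{random}. We keep the Liouville currents on the cusped surface and
never take a self-intersection number, so that we need neither a surface with
boundary nor the continuity of the intersection form. Crossings in the limit are
excluded by Bonahon's identity between a box and its orthogonal box \cite{Bon}.
This use of the identity is taken from Bonahon and \v{S}ari\'c \cite{BS}, who
treat arbitrary hyperbolic surfaces with a uniform version of the weak-$*$
topology. For the compactness of the space of projective currents on cusped
surfaces, and for currents defined by cross-ratios, see \cite{BIPP1,BIPP2}. In
finite area the ordinary weak-$*$ topology is enough: one more box recovers the
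lengths, and a last one, of mass $\log 4$ for every $X$, keeps the limit out of
the cusps.

\section{Preliminaries}

Once $X$ is fixed, we identify each element of $\FC(S)$ with its geodesic
representative. The intersection number $i(\gamma,\alpha)$ is the least number of
crossings between representatives in general position. It equals the number of
pairs of parameters at which the two geodesics cross transversely. In particular
$i(\gamma,\gamma)$ counts each double point twice, as is usual for currents.

\subsection{Currents and boxes}

Let $\CG$ be the space of unoriented geodesics of $\BH^2$. A \emph{current} on
$\Gamma\backslash\BH^2$ is a $\Gamma$-invariant Radon measure on $\CG$; we refer
to \cite{Bon} and \cite[Chap.~3]{ES} for background. A closed geodesic is
identified with the counting measure on its lifts, taken with multiplicity if it
is not primitive. The elements of $\ML(S)$ are the currents whose support consists
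of pairwise disjoint geodesics lying over a compact part of the surface. If $g$
is a hyperbolic element of $\Gamma$, then $i(\mu,g)$ is the $\mu$-mass of a
fundamental domain for $\langle g\rangle$ in the set of geodesics crossing the
axis of $g$.

We will use the Portmanteau theorem: if $\mu_k\to\mu$ in the weak-$*$ topology,
then $\mu(U)\leq\liminf\mu_k(U)$ for $U$ open, and $\mu_k(A)\to\mu(A)$ for $A$
relatively compact with $\mu(\partial A)=0$.

The measure $L=dx\,dy/(x-y)^2$ on $\CG$ is invariant under $\PSL_2(\BR)$, and the
set of geodesics crossing a segment of length $l$ has mass $l$. Four cyclically
ordered points $a,b,c,d$ of $\partial\BH^2$ define an open \emph{box} of geodesics
$B=(a,b)\times(c,d)$ and its \emph{orthogonal box} $B^\perp=(b,c)\times(d,a)$.
Integration gives
\begin{equation}\label{crossratio}
L(B)=\log\left|\frac{(c-a)(d-b)}{(c-b)(d-a)}\right|.
\end{equation}
Let $g$ be hyperbolic or parabolic, and let $x\in\partial\BH^2$ not be fixed by
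$g$. We define a box $B(g,x)=I\times J$ as follows. The arc $I$ joins $x$ to $gx$
and contains no fixed point. If $g$ is hyperbolic, $J$ is the arc between the two
fixed points which does not contain $x$. If $g$ is parabolic, $J$ is the arc
between $g^2x$ and $g^{-1}x$ which contains the fixed point.

\begin{lemm}\label{boxes}
\begin{enumerate}
\item For every box $B$, we have $\min\{L(B),L(B^\perp)\}\leq\log2$.
\item If $g$ is hyperbolic, $L(B(g,x))$ is the translation length of $g$.
\item If $g$ is parabolic, $L(B(g,x))=\log4$.
\end{enumerate}
\end{lemm}

\begin{proof}
Formula \eqref{crossratio} gives Bonahon's identity
$e^{-L(B)}+e^{-L(B^\perp)}=1$, whence (1). For (2), normalize so that $g(z)=e^lz$
and $(a,b,c,d)=(1,e^l,\infty,0)$. For (3), normalize so that $g(z)=z+1$ and
$(a,b,c,d)=(0,1,2,-1)$.
\end{proof}

\subsection{Cusp neighborhoods and peripheral self-intersection}

\emph{Cusp coordinates} are upper half-plane coordinates on the universal cover of
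$X$ in which the stabilizer of $\infty$ is generated by $z\mapsto z+1$. For
$t\geq1$, the horoballs $\{\Im z>t\}$ project to disjoint embedded neighborhoods
of the cusps, each of area $1/t$. Their complement is a compact set $X^t$. If $S$
is closed, then $X^t=X$.

The \emph{peripheral self-intersection number} $\iper(\alpha,\alpha)$ of a closed
geodesic \cite{ES,Tri} is the maximum, over all cusp coordinates and all lifts
$\tilde\alpha$, of the number of integers $m\neq0$ such that $\tilde\alpha+m$
crosses $\tilde\alpha$. It is $0$ if there is no cusp. Crossing depends only on
the cyclic order of the endpoints, so this number is independent of $X$. A
half-circle of radius $r$ crosses exactly its translates with $0<|m|<2r$, and
there are between $4r-2$ and $4r$ of these. Therefore
\begin{equation}\label{depth}
\alpha\subset X^{\iper(\alpha,\alpha)+1},\qquad\text{and}\qquad
\alpha\subset X^t\ \Longrightarrow\ \iper(\alpha,\alpha)\leq4t .
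\end{equation}

\section{Controlled sequences of random geodesics}\label{random}

In this section $X$ is fixed and $\ell=\ell_X$.

\subsection{Random geodesics}

We also regard a closed geodesic $\gamma$ as the arc length measure on its orbit
in $T^1X$.

\begin{defi}
Closed geodesics $(\gamma_j)$ form a \textbf{sequence of random geodesics} if the
probability measures $\hat\gamma_j$ converge, against every $f\in C_c(T^1X)$, to
the Liouville probability measure on $T^1X$.
\end{defi}

Such sequences exist on every $X$, by the ergodicity of the geodesic flow and the
closing lemma \cite[Chap.~2]{ES}. An invariant measure on $T^1X$ is locally the
product of a measure on geodesics with arc length, so the definition implies that
$\hat\gamma_j\to\kappa L$ as currents. The constant is the flux
$\int_0^{2\pi}|\sin\varphi|\,d\varphi=4$ through a unit segment, divided by the
volume $4\pi^2|\chi|$ of $T^1X$.

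There are at most $3|\chi|$ cusps, so $X\setminus X^t$ carries a proportion at
most $3/(2\pi t)<1/(2t)$ of the area. By the Portmanteau theorem, for each
$t\geq1$,
\begin{equation}\label{core}
\ell(\gamma_j\cap X^t)\geq\Big(1-\frac1{2t}\Big)\ell(\gamma_j)
\qquad\text{for all large }j.
\end{equation}
The next lemma is a uniform version of Bonahon's formula
$i(\hat\gamma_j,\alpha)\to\kappa\,\ell(\alpha)$; compare \cite[Chap.~2]{ES}.

\begin{lemm}\label{crofton}
Let $(\gamma_j)$ be random geodesics, $K\subset X$ a compact set and
$\varepsilon>0$. For all large $j$, every closed geodesic $\alpha$ satisfies
\[
i(\hat\gamma_j,\alpha)\geq(1-\varepsilon)\,\kappa\,\ell(\alpha\cap K),
\qquad\text{and}\qquad
i(\hat\gamma_j,\alpha)\leq(1+\varepsilon)\,\kappa\,\ell(\alpha)
\ \text{ if }\alpha\subset K.
\]
\end{lemm}

\begin{proof}
For $v\in T^1\BH^2$, let $G_v\subset\CG$ be the set of geodesics crossing
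transversely the unit segment with initial vector $v$. It is relatively compact,
with $L(G_v)=1$ and $L(\partial G_v)=0$. If $v_j\to v$, write $v_j=g_jv$ with
$g_j\to\mathrm{id}$ in $\PSL_2(\BR)$. The measures $(g_j^{-1})_*\hat\gamma_j$
still converge to $\kappa L$, hence $\hat\gamma_j(G_{v_j})\to\kappa$. The same
holds along any subsequence, so the functions $N_j(v)=\hat\gamma_j(G_v)$, which
descend to $T^1X$, converge to $\kappa$ uniformly on compact sets. The lemma
follows from the identity
\[
i(\hat\gamma_j,\alpha)=\int_0^{\ell(\alpha)}N_j(\dot\alpha(t))\,dt ,
\]
in which each crossing is counted during one unit of time.
\end{proof}

\subsection{Erasing loops}

We need the classical fact that a slightly broken geodesic stays close to a
geodesic, and we include a proof. The bundle $T^1X$ carries the Sasaki metric.

\begin{lemm}\label{tight}
Let $c$ be a closed piecewise geodesic in $X$, parametrized by arc length, whose
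pieces have length at least $1$ and which turns by at most $\theta\leq1/10$ at
each corner. Then $c$ is homotopic to a closed geodesic $c^*$. In the universal
cover, the nearest point projection $c(t)\mapsto c^*(\sigma(t))$ satisfies
$1-4\theta^2\leq\dot\sigma\leq1$. It moves points by at most $2\theta$ and unit
tangent vectors by at most $5\theta$.
\end{lemm}

\begin{proof}
Lift $c$ to the hyperboloid $\{\langle x,x\rangle=-1\}$, so that
$c(t+\ell(c))=g\,c(t)$ for a deck transformation $g$. Let $e\neq0$ be a vector
fixed by $g$; then $u(t)=\langle c(t),e\rangle$ is periodic. The component of $e$
tangent to the hyperboloid at $c(t)$ has norm $(\langle e,e\rangle+u(t)^2)^{1/2}$.
Let $M$ be the maximum of this norm, which is positive as $c$ is not constant.

Between corners $\ddot u=u$, and at the corner $t_k$ the derivative $\dot u$ jumps
by some $J_k$ with $|J_k|\leq\theta M$. As $0$ is the only bounded solution of
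$\ddot u=u$ on $\BR$, we get
\[
u(t)=-\frac12\sum_kJ_k\,e^{-|t-t_k|},\qquad\text{hence}\qquad
|u|,|\dot u|\leq\frac{\theta M}{1-e^{-1}}\leq1.6\,\theta M .
\]
It follows that $\langle e,e\rangle=M^2-\max u^2\geq0.97M^2>0$. So every nonzero
fixed vector of $g$ is spacelike, which means that $g$ is hyperbolic, with axis
$e^\perp$. Scaling so that $\langle e,e\rangle=1$ gives $|u|,|\dot u|\leq2\theta$.

In Fermi coordinates around the axis the metric is
$d\rho^2+\cosh^2\!\rho\,d\sigma^2$, and $u=\sinh\rho$. Thus
$|\rho|,|\dot\rho|\leq2\theta$, and $\dot\sigma^2=(1-\dot\rho^2)/(1+u^2)$ lies
between $(1-4\theta^2)^2$ and $1$. The angle between $\dot c$ and
$\pm\partial_\sigma$ is at most $\arcsin2\theta\leq3\theta$, so a turn by $\theta$
cannot change the sign of $\dot\sigma$. Finally, the direction of
$\partial_\sigma$ is parallel along the perpendiculars to the axis, which gives
the bound $2\theta+3\theta$ for tangent vectors.
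\end{proof}

We write $\omega_f$ for the modulus of continuity of a function $f$.

\begin{prop}\label{cut}
For every $h\geq10$ and every closed geodesic $\gamma$, there is a closed geodesic
$\gamma^*$ such that:
\begin{enumerate}
\item[(a)] $\gamma^*\subset X^{2h^2}$;
\item[(b)] $i(\gamma^*,\alpha)\leq i(\gamma,\alpha)$ for every closed geodesic
$\alpha$, with equality if $\alpha\subset X^{h/2}$;
\item[(c)] $(1-4/h^2)\,\ell(\gamma\cap X^h)\leq\ell(\gamma^*)\leq\ell(\gamma)$;
\item[(d)] $\left|\int f\,d\gamma^*-\int f\,d\gamma\right|\leq
\big(\omega_f(5/h)+4\|f\|_\infty/h^2\big)\,\ell(\gamma)$ for every
$f\in C_c(T^1X)$ supported over $X^h$.
\end{enumerate}
\end{prop}

\begin{proof}
In suitable cusp coordinates, an excursion of $\gamma$ outside $X^h$ lifts to the
geodesic arc between $z_\pm=\pm w/2+ih$, for some \emph{width} $w$. This arc
reaches the height $(h^2+w^2/4)^{1/2}$, and at its endpoints it makes an angle
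$\arctan(2h/w)$ with the vertical. Call the excursion \emph{long} if
$w\geq2h^2+1$. If there is none, $\gamma^*=\gamma$ works.

For each long excursion put $m=\lfloor w-2h^2\rfloor$, so that $0<m<w$. The two
points of the arc with real parts $\pm m/2$ have the same image in $X$, so the
subarc between them projects to a loop. Erasing all these loops from $\gamma$
leaves a closed curve $\gamma^\circ$. What remains of the excursion lifts to a
path from $z_-$ to $z_+-m$. Replacing each such path by the geodesic arc with the
same endpoints, we obtain a closed piecewise geodesic $\gamma'$. It is homotopic
to $\gamma^\circ$, it agrees with $\gamma$ in $X^h$, and
$\ell(\gamma')\leq\ell(\gamma^\circ)\leq\ell(\gamma)$.

The new arcs have width in $[2h^2,2h^2+1)$, so they are longer than $1$. At their
endpoints they make an angle at most $1/h$ with the vertical, on the same side as
the old arcs, whose angle is smaller. Hence $\gamma'$ turns by at most $1/h$ at
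each corner. Every other piece of $\gamma'$ lifts to a segment joining two
distinct horoballs of height $h$, and so has length at least $2\log h>1$.
Lemma~\ref{tight} therefore applies to $\gamma'$ with $\theta=1/h$. Let $\gamma^*$
be the resulting geodesic.

The bounds on $\dot\sigma$ give (c). Since
$\int f\,d\gamma=\int f(\dot\gamma'(t))\,dt$ and
$\int f\,d\gamma^*=\int f(\dot\gamma^*(\sigma(t)))\,\dot\sigma(t)\,dt$, the lemma
also gives (d). All excursions of $\gamma'$ have width less than $2h^2+1$, so
$\gamma'\subset X^{h^2+1}$. As $(h^2+1)e^{2/h}\leq2h^2$, we get (a).

For (b), choose a representative of $\alpha$ in general position which crosses
$\gamma$ exactly $i(\gamma,\alpha)$ times. It crosses $\gamma^\circ$ at most as
often, and $\gamma^\circ$ is homotopic to $\gamma^*$. This proves the inequality.
Now suppose that $\alpha\subset X^{h/2}$. The corners of $\gamma'$ are at distance
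at least $\log2>2/h$ from $\alpha$. In the universal cover, a corner and its
projection to $\gamma^*$ thus lie on the same side of any lift of $\alpha$. So
this lift crosses a piece of $\gamma'$ if and only if it crosses the projection of
that piece. These projections tile $\gamma^*$, hence $i(\gamma^*,\alpha)$ is the
number of transverse crossings of $\gamma'$ with $\alpha$. This number is
$i(\gamma,\alpha)$, because $\gamma'$ and $\gamma$ agree in $X^h$.
\end{proof}

\subsection{The control theorem}

The following statement contains Theorem~\ref{main} and
\cite[Theorem~3.5]{Tri}, where (2) has $3/n$ in place of $1/n$.

\begin{theo}\label{control}
Every $X\in\CT(S)$ carries a sequence of random geodesics
$(\gamma^{(X)}_n)_{n\geq1}$ with
$i(\hat\gamma^{(X)}_n,\hat\gamma^{(X)}_n)\to\kappa$ and such that, for all $n$:
\begin{enumerate}
\item $i(\hat\gamma^{(X)}_n,\hat\gamma^{(X)}_n)\leq\kappa\,(1+1/n)$;
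\item $\left|\dfrac{i(\hat\gamma^{(X)}_n,\alpha)}{\kappa\,\ell_X(\alpha)}-1\right|
\leq\dfrac1n$ for every $\alpha\in\FC(S)$ with
$n\geq n_\alpha:=\iper(\alpha,\alpha)+1$;
\item $\iper(\gamma^{(X)}_n,\gamma^{(X)}_n)\leq C_n:=800\,n^2$.
\end{enumerate}
In particular, $n_\alpha$ and $C_n$ are independent of $X$.
\end{theo}

\begin{proof}
Take any sequence $(\gamma_j)$ of random geodesics. Given $n$, put $h=10n$. Choose
$\gamma=\gamma_j$ with $j\geq n$ so large that \eqref{core} holds for $t=h$, and
that Lemma~\ref{crofton} holds for $K=X^{2h^2}$ and $\varepsilon=1/h$. Let
$\gamma^{(X)}_n$ be the geodesic $\gamma^*$ of Proposition~\ref{cut}.

By (c) and \eqref{core},
\begin{equation}\label{ratio}
1-\frac1h\;\leq\;\Big(1-\frac4{h^2}\Big)\Big(1-\frac1{2h}\Big)
\;\leq\;\frac{\ell(\gamma^*)}{\ell(\gamma)}\;\leq\;1 .
\end{equation}
Together with (b), this shows that every closed geodesic $\alpha\subset X^{2h^2}$
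satisfies
\begin{equation}\label{key}
i(\hat\gamma^*,\alpha)\leq\frac{i(\hat\gamma,\alpha)}{1-1/h}
\leq\frac{h+1}{h-1}\,\kappa\,\ell(\alpha)
\leq\Big(1+\frac1n\Big)\kappa\,\ell(\alpha).
\end{equation}
By (a) we may take $\alpha=\gamma^*$ in \eqref{key}, and this is (1). If
$n\geq n_\alpha$, then $\alpha\subset X^n\subset X^{h/2}$ by \eqref{depth}, and
the equality in (b) gives
$i(\hat\gamma^*,\alpha)\geq i(\hat\gamma,\alpha)\geq(1-1/h)\,\kappa\,\ell(\alpha)$.
With \eqref{key}, this is (2). Point (3) follows from (a) and \eqref{depth}.

As $n\to\infty$, both $h$ and $j$ tend to infinity, so (d) and \eqref{ratio} show
that $(\gamma^{(X)}_n)$ is a sequence of random geodesics. We may therefore apply
Lemma~\ref{crofton} and \eqref{core} to this sequence, with $K=X^t$ and
$\alpha=\gamma^{(X)}_n$. This yields
$\liminf_n i(\hat\gamma^{(X)}_n,\hat\gamma^{(X)}_n)\geq\kappa\,(1-1/(2t))$ for
every $t\geq1$. In view of (1), the limit is $\kappa$.
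\end{proof}

\section{Proof of Thurston's compactification}\label{compactification}

Fix $X_0=\Gamma\backslash\BH^2$ in $\CT(S)$. For each $X\in\CT(S)$, the marking
induces a homeomorphism $\varphi_X$ of $\partial\BH^2$ conjugating $\Gamma$ to the
Fuchsian group of $X$ and preserving the type of each element. The pull-back
$L_X=\varphi_X^*L$ is a current on $X_0$. The boxes $B^\perp$ and $B(g,x)$ are
defined by the cyclic order and the group action alone, so Lemma~\ref{boxes} holds
for $L_X$ and $g\in\Gamma$, with $\ell_X(g)$ as the translation length.

We use two classical facts: the axes of the hyperbolic elements of a
non-elementary Fuchsian group are dense among the geodesics joining points of its
limit set, and a subset of $\CT(S)$ on which the length of each curve is bounded
is relatively compact.

\medskip\noindent\emph{A limit exists.}
Every geodesic crosses some axis of $\Gamma$, so the boxes $B(g,x)$ with
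$g\in\Gamma$ hyperbolic cover $\CG$. Every geodesic of $X_0$ meets the compact set
$X_0^1$, so $\Gamma$ acts cocompactly on $\CG$. Hence the translates of finitely
many of these boxes, say $B(g_1,x_1),\dots,B(g_r,x_r)$, cover $\CG$. Put
$\|X\|=\sum_s\ell_X(g_s)$. A compact set $A\subset\CG$ is covered by some finite
number $C_A$ of the translates, and Lemma~\ref{boxes}(2) gives
\begin{equation}\label{bounded}
L_X(A)\leq C_A\|X\|\qquad\text{for all }X\in\CT(S).
\end{equation}
Taking for $A$ the closure of $B(g,x)$, we see that a bound on $\|X\|$ bounds the
length of each curve.

Now let $(X_k)$ leave every compact subset of $\CT(S)$. Then $\|X_k\|\to\infty$.
By \eqref{bounded}, after passing to a subsequence, the currents
$\mu_k=L_{X_k}/\|X_k\|$ converge to a current $\mu$ on $X_0$.

\medskip\noindent\emph{The limit is a measured lamination.}
If two geodesics in the support of $\mu$ crossed, there would be a box $B$
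containing the first with $B^\perp$ containing the second. Both boxes would have
positive $\mu$-mass, so $L_{X_k}(B)$ and $L_{X_k}(B^\perp)$ would both tend to
infinity. This contradicts Lemma~\ref{boxes}(1).

Next, take cusp coordinates for $X_0$ and let $g(z)=z+1$. A geodesic entering
$\{\Im z>1\}$ has a finite endpoint $\xi$, and its other endpoint is $\infty$ or
lies at distance more than $2$ from $\xi$. So it belongs to the open box
$B(g,\xi-\frac12)$. By Lemma~\ref{boxes}(3), this box has $\mu$-mass at most
$\liminf_k(\log4)/\|X_k\|=0$. The support of $\mu$ therefore lies over $X_0^1$,
and $\mu\in\ML(S)$.

\medskip\noindent\emph{The lengths converge.}
Let $g\in\Gamma$ be hyperbolic. Choose $x$, not fixed by $g$, such that the set of
geodesics ending at $x$ is $\mu$-null; only countably many points are excluded.
Up to a null set, $B(g,x)=I\times J$ is then a fundamental domain for the
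geodesics crossing the axis of $g$, so $\mu(B(g,x))=i(\mu,g)$.

The boundary of this box consists of geodesics ending at $x$ or $gx$, which form a
null set, and of geodesics joining a fixed point of $g$ to $I$. Let $E$ be the set
of those joining the attracting fixed point to $I$. The sets $g^{-m}E$, $m\geq0$,
are disjoint, have the same mass, and stay in a compact subset of $\CG$. Hence
$\mu(E)=0$. The repelling fixed point is treated in the same way with $g^{-1}$. So
the boundary is null, and
\[
\frac{\ell_{X_k}(g)}{\|X_k\|}=\mu_k(B(g,x))\longrightarrow\mu(B(g,x))=i(\mu,g).
\]
In particular $\sum_si(\mu,g_s)=1$, so $\mu\neq0$. We have shown that every
sequence leaving all compact sets has a subsequence converging to the ray of
$i(\mu,\cdot)$ for some $\mu\in\ML(S)\setminus\{0\}$. Any other sequence has a
subsequence converging in $\CT(S)$. This proves the first assertion of the
theorem, and shows that all accumulation points have the announced form.

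\medskip\noindent\emph{Every lamination occurs.}
Let $\alpha$ be an essential simple closed curve and let $X_k$ be the image of
$X_0$ under the $k$-th power of the Dehn twist along $\alpha$. The mapping class
group acts properly on $\CT(S)$, so $(X_k)$ leaves every compact set. Let $\mu$ be
a limit as above. A curve $\beta$ with $i(\alpha,\beta)=0$ has constant length
along the sequence, so $i(\mu,\beta)=0$. Every complete geodesic other than
$\alpha$ crosses such a curve: either it crosses $\alpha$, or it lies in a
component of $X_0\setminus\alpha$ and, by density of axes, crosses a closed
geodesic of that component. Thus $\mu$ is a positive multiple of $\alpha$.

Finally, the set of accumulation points is closed, the map
$\lambda\mapsto i(\lambda,\cdot)$ is continuous, and weighted simple closed curves
are dense in $\ML(S)$ \cite{FLP,PH}. So every $\lambda\in\ML(S)\setminus\{0\}$
defines an accumulation point. \qed

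\begin{thebibliography}{99}

\bibitem{Bes} M.~Bestvina, \emph{Degenerations of the hyperbolic space}, Duke
Math. J. \textbf{56} (1988), 143--161.

\bibitem{Bon} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic
currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{BS} F.~Bonahon and D.~\v{S}ari\'c, \emph{A Thurston boundary for
infinite-dimensional Teichm\"uller spaces}, Math. Ann. \textbf{380} (2021);
arXiv:1805.05997.

\bibitem{BIPP1} M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti,
\emph{Currents, systoles, and compactifications of character varieties}, Proc.
London Math. Soc. \textbf{123} (2021); arXiv:1902.07680.

\bibitem{BIPP2} M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti,
\emph{Positive crossratios, barycenters, trees and applications to maximal
representations}, arXiv:2103.17161.

\bibitem{EP} V.~Erlandsson and H.~Parlier, \emph{Short closed geodesics with
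self-intersections}, arXiv:1609.00217.

\bibitem{ES} V.~Erlandsson and J.~Souto, \emph{Mirzakhani's curve counting and
geodesic currents}, Progress in Mathematics 345, Birkh\"auser, 2022.

\bibitem{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston
sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{MGT} D.~Mart\'inez-Granado and D.~P.~Thurston, \emph{From curves to
currents}, Forum Math. Sigma \textbf{9} (2021), e77.

\bibitem{MS} J.~W.~Morgan and P.~B.~Shalen, \emph{Valuations, trees, and
degenerations of hyperbolic structures, I}, Ann. of Math. \textbf{120} (1984),
401--476.

\bibitem{Pau} F.~Paulin, \emph{Topologie de Gromov \'equivariante, structures
hyperboliques et arbres r\'eels}, Invent. Math. \textbf{94} (1988), 53--80.

\bibitem{PH} R.~C.~Penner and J.~L.~Harer, \emph{Combinatorics of train tracks},
Annals of Mathematics Studies 125, Princeton University Press, 1992.

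\bibitem{Thu} W.~P.~Thurston, \emph{On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988),
417--431.

\bibitem{Tor} T.~Torkaman, \emph{Intersection points of closed geodesics on
hyperbolic surfaces of finite area}, arXiv:2407.12233.

\bibitem{Tri} M.~Trin, \emph{Thurston's compactification via geodesic currents:
the case of non-compact finite area surfaces}, Ann. Inst. Fourier \textbf{74}
(2024), no.~6, 2461--2482. Statement numbers refer to arXiv:2208.10763.

\end{thebibliography}

\end{document}
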